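# Convergence of a Constant-Coefficient Splitting Scheme for Two-Phase Flows with Arbitrary Density and Viscosity Ratios

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze the second-order Dong–Shen time splitting for the Cahn–Hilliard–Navier–Stokes equations with unmatched densities and viscosities and no-slip walls. The scheme is linear and decoupled, and it inverts only operators with constant coefficients. We prove second-order convergence of the order parameter, velocity and pressure in strong norms, for every density ratio and every viscosity ratio. The reference density must be less than $4/3$ of the smallest density, and the reference viscosity must exceed $3/4$ of the largest kinematic viscosity. Both conditions are necessary for stability. The analogous schemes of order three or more are unstable once the density ratio reaches $16/7$, whereas longer difference formulas attain every order. The error analysis proceeds by induction and uses no cut-off of the density, viscosity or potential.

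## 1. Introduction

Phase-field models with unmatched densities are a standard description of bubbles, drops and free surfaces. Their time integration is expensive for two reasons: (*i*) the pressure solves an elliptic equation whose coefficient $1/\rho$ changes by three orders of magnitude across an air–water interface; and (*ii*) the pressure and velocity matrices change at every step. Dong and Shen [8] removed both costs by inverting constant-coefficient operators and extrapolating the remainder. For the pressure, the second-order form of this device is

$$
\frac1\rho\nabla p^n\approx\frac1{\rho_0}\nabla p^n+\Big(\frac1\rho-\frac1{\rho_0}\Big)\nabla(2p^{n-1}-p^{n-2}), \tag{1.1}
$$

where $\rho_0$ is a constant. The viscous term is split in the same way, with a constant $\nu_0$. We study the form used by Dong [7], in which all explicit terms are extrapolated to second order. The splitting (1.1) also underlies the FFT-based two-fluid solver of Dodd and Ferrante [6].

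The convergence theory of splitting methods with variable density has concentrated on first-order schemes. Guermond and Salgado [10, 11] introduce a different splitting with a constant-coefficient pressure equation. They prove first-order error estimates under hypotheses on the approximate density, but for the second-order variant they prove only stability. Chen, Mao and Shen [5] analyze a first-order gauge–Uzawa method whose pressure equation has variable coefficients. Cappanera and Giordano [4] obtain order one half for an artificial compressibility method. For phase-field models, Shen and Yang [21] construct decoupled first-order schemes and prove energy stability with truncated nonlinearities.

For a single fluid, with $\rho_0$ and $\nu_0$ equal to the physical values, the scheme studied here becomes that of Karniadakis, Israeli and Orszag [14]. Guermond and Shen [12] analyze its version with a first-order extrapolation of the viscous term. Huang and Shen [13] reach orders two to four with shifted difference formulas, again at constant density. With unmatched fluids the explicit terms have variable coefficients and are not small. In (1.1), the explicit term can be almost three times as large as the implicit one. We know of no convergence proof for the Dong–Shen splitting with unmatched densities, and of no second-order error estimate for a variable-density scheme whose pressure equation has constant coefficients.

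Our contributions are the following.

1. We prove second-order convergence in two and three dimensions for arbitrary density and viscosity ratios (Theorem 6.1). The same holds for the classical Navier–Stokes equations with a transported density (Theorem 6.7).
2. We determine exactly which $\rho_0$ and $\nu_0$ give stability, and we show that the standard higher-order versions fail for density ratios of $16/7$ or more (Theorems 5.1 and 5.7).
3. We construct convergent schemes of every order, for all ratios, that invert the same constant-coefficient operators (Theorem 6.8).

These results concern the time discretization of regular solutions on smooth domains.

The nonlinear argument is adapted from Liu, Masri and Riviere [15], who treat a first-order scheme for matched densities. They assume a suboptimal error bound at earlier steps, deduce an $L^\infty$ bound for the new order parameter, and then recover a better error bound. This spares them any regularization of the potential. Here the same induction keeps the computed density positive and lets us replace the computed coefficients by the exact ones.

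The linear argument uses generating functions and frozen coefficients as in [3], and a multiplier in the sense of Nevanlinna and Odeh [18]. The idea of carrying a sharp half-space constant over to a smooth domain comes from Liu, Liu and Pego [16], and our boundary profiles are those of normal mode analysis [19]. The scalar root conditions behind the thresholds are familiar from implicit–explicit methods for parabolic equations [2, 20]. The new step is to show that the pressure and the walls impose no further restriction.

Section 2 states the model and Section 3 the scheme. Section 4 treats solvability, Section 5 stability and Section 6 the error. Conclusions and the proof of an extension lemma close the paper.

## 2. Model problem

Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a bounded connected open set with $C^\infty$ boundary. The order parameter $c$, velocity $u$ and pressure $p$ satisfy, in $\Omega\times(0,T]$,

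$$
\begin{aligned}
&\partial_tc+\nabla\cdot(cu)=\Delta\mu,\qquad \mu=\Phi'(c)-\kappa\Delta c,\qquad \nabla\cdot u=0,\\
&\rho(c)(\partial_tu+u\cdot\nabla u)-\vartheta\rho'(c)\nabla\mu\cdot\nabla u
=-\nabla p+\nabla\cdot(\eta(c)\mathcal Du)-\kappa\Delta c\,\nabla c+\rho(c)f,
\end{aligned}\tag{2.1}
$$

with $u=0$ and $\partial_nc=\partial_n\mu=0$ on $\partial\Omega$. Here $\mathcal Du=\nabla u+\nabla u^{\mathsf T}$, $\kappa>0$, and the mobility is normalized to one.

The functions $\rho,\eta,\Phi$ are smooth on an open interval $I$, on which $\rho$ and $\eta$ are positive. Affine mixture laws are allowed, as are polynomial and logarithmic potentials. For affine $\rho$, the choice $\vartheta=1$ gives the model of Abels, Garcke and Grün [1], and $\vartheta=0$ gives the model in [8].

Set $b=1/\rho$, $\nu=\eta/\rho$ and $\mathcal Cu=\nabla\times\nabla\times u=\nabla\nabla\cdot u-\Delta u$. The evolution equations become

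$$
\partial_tc+\kappa\Delta^2c=\mathcal M(c,u),\qquad
\partial_tu+\nu(c)\,\mathcal Cu+b(c)\nabla p=\mathcal N(c,u)+f, \tag{2.2}
$$

where, with $\mu=\Phi'(c)-\kappa\Delta c$,

$$
\begin{aligned}
\mathcal M(c,u)&=\Delta\Phi'(c)-\nabla\cdot(cu),\\
\mathcal N(c,u)&=-u\cdot\nabla u+b(c)\big(\eta'(c)\mathcal Du\,\nabla c+\vartheta\rho'(c)\nabla\mu\cdot\nabla u-\kappa\Delta c\,\nabla c\big).
\end{aligned}
$$

We write $\|\cdot\|$ for the $L^2$ norm and $\|\cdot\|_j$ for the $H^j$ norm. For complex functions the $L^2$ product $(\cdot,\cdot)$ is linear in its first argument. Let $V=V_c\times V_u\times V_p$, where

$$
V_c=\{c\in H^4:\ \partial_nc=\partial_n\Delta c=0\},\quad V_u=(H^2\cap H_0^1)^d,\quad V_p=\{p\in H^1:\ (p,1)=0\}.
$$

Let $Q$ be the orthogonal projection of $(L^2)^d$ onto $\nabla H^1$, and let $P=\mathrm{Id}-Q$. If $u\in V_u$, then $Qu=\nabla\varphi$ with $\varphi\in V_p\cap H^3$, $\Delta\varphi=\nabla\cdot u$ and $\partial_n\varphi=0$.

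Besides regularity for the Neumann Laplacian, we use three standard facts. The first is Stokes regularity with nonzero divergence [22, Ch. I, §2]:

$$
\|u\|_2\le C(\|P\mathcal Cu\|+\|\nabla\nabla\cdot u\|),\qquad u\in V_u. \tag{2.3}
$$

The second is regularity for strongly elliptic systems [17, Ch. 4]. For $\alpha_1,\alpha_2$ in a compact subset of $\{\operatorname{Re}\alpha>0\}$,

$$
\|u\|_2\le C\|\alpha_1\mathcal Cu-\alpha_2\nabla\nabla\cdot u\|,\qquad u\in V_u. \tag{2.4}
$$

The associated form is coercive because $\|\nabla u\|^2=\|\nabla\times u\|^2+\|\nabla\cdot u\|^2$ on $(H_0^1)^d$.

The third is Ehrling's lemma. If $\mathcal T$ is a compact operator from a closed subspace of $H^j$ into a Banach space, then for every $\epsilon>0$,

$$
\|\mathcal Tv\|\le\epsilon\|v\|_j+C_\epsilon\|v\|. \tag{2.5}
$$

## 3. Scheme

Let $\tau=T/N$ and $t^n=n\tau$. For a sequence $y$, define

$$
D_\tau y^n=\frac{3y^n-4y^{n-1}+y^{n-2}}{2\tau},\qquad \bar y^n=2y^{n-1}-y^{n-2}.
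$$

Fix $\rho_0,\nu_0>0$ and set $b_0=1/\rho_0$. Let $S$ satisfy $0\le S\le S_0\tau^{-1/2}$ for a fixed $S_0$. Starting from two levels in $V$, each step $n\ge2$ has three parts.

First, find $c^n\in V_c$ such that

$$
D_\tau c^n+\kappa\Delta^2c^n-S\Delta(c^n-\bar c^n)=\mathcal M(\bar c^n,\bar u^n). \tag{3.1}
$$

Second, find $p^n\in V_p$ and $\tilde u^n\in(L^2)^d$ with $Q\tilde u^n=0$ such that

$$
\frac{3\tilde u^n-4u^{n-1}+u^{n-2}}{2\tau}+b_0\nabla p^n
=(b_0-b(c^n))\nabla\bar p^n-\nu(c^n)\,\mathcal C\bar u^n+\mathcal N(c^n,\bar u^n)+f(t^n). \tag{3.2}
$$

Third, find $u^n\in V_u$ such that

$$
\frac{3(u^n-\tilde u^n)}{2\tau}-\nu_0\Delta u^n=\nu_0\,\mathcal C\bar u^n. \tag{3.3}
$$

For the analysis, let $b_\star,\nu_\star\in C^1(\overline\Omega\times[0,T])$ be given positive functions, with values $b_\star^n,\nu_\star^n$ at $t^n$. Set $\sigma=3/(2\nu_0\tau)$ and define

$$
\begin{aligned}
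(L_0c)^n&=D_\tau c^n+\kappa\Delta^2c^n-S\Delta(c^n-\bar c^n),\\
L_1(u,p)^n&=D_\tau u^n-\nu_0\nabla\nabla\cdot u^n+\nu_0\mathcal C(u^n-\bar u^n)+\nu_\star^n\mathcal C\bar u^n+b_0\nabla(p^n-\bar p^n)+b_\star^n\nabla\bar p^n,\\
(L_2u)^n&=\sigma Qu^n-\nabla\nabla\cdot u^n+Q\mathcal C(u^n-\bar u^n).
\end{aligned}
$$

We eliminate $\tilde u^n$ by adding (3.2) to (3.3), and by applying $Q$ to (3.3):

$$
\begin{aligned}
L_1(u,p)^n&=\mathcal N(c^n,\bar u^n)+f(t^n)+(\nu_\star^n-\nu(c^n))\,\mathcal C\bar u^n+(b_\star^n-b(c^n))\nabla\bar p^n,\\
(L_2u)^n&=0.
\end{aligned}\tag{3.4}
$$

Constants denoted by $C$ never depend on $\tau$, $S$, the time level, or the weight $\Lambda$ introduced in Section 5.

## 4. Existence and uniqueness

**Lemma 4.1.** *Suppose that levels $n-1$ and $n-2$ belong to $V$ and that $f(t^n)\in(L^2)^d$. If $\bar c^n(\overline\Omega)\subset I$, then (3.1) has a unique solution, and $D_\tau(c^n,1)=0$. If also $c^n(\overline\Omega)\subset I$, then (3.2) and (3.3) have unique solutions.*

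*Proof.* By Sobolev embedding, the right-hand sides of (3.1) and (3.2) lie in $L^2$. Expansion in Neumann eigenfunctions shows that $\frac3{2\tau}+\kappa\Delta^2-S\Delta$ is an isomorphism from $V_c$ onto $L^2$. Integrating (3.1) and using the boundary conditions gives the mass identity. Equation (3.2) is a Helmholtz decomposition of a known field. Equation (3.3) is a Dirichlet problem for $\frac3{2\tau}-\nu_0\Delta$. ∎

The two range conditions will be verified in Section 6.

## 5. Stability

We first estimate the linear operators for each value of the generating variable. We then return to sequences, and finally show that our hypotheses are necessary.

Sequences in this section vanish for $n<0$. For $1\le\Lambda\le1/\tau$ and a normed space $X$, set

$$
[y]_{m,X}^2=\tau\sum_{n=0}^me^{-2\Lambda t^n}\|y^n\|_X^2,\qquad [y]_m=[y]_{m,L^2}.
$$

Backward shifts do not increase these norms. Define

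$$
\mathcal E_m(u,p)=[D_\tau u]_m+\Lambda[u]_m+[u]_{m,H^2}+[\nabla p]_m,\qquad
\mathcal E_m(c)=[D_\tau c]_m+\Lambda[c]_m+[c]_{m,H^4}.
$$

**Theorem 5.1.** *Assume that*

$$
\max b_\star<\tfrac43b_0,\qquad \max\nu_\star<\tfrac43\nu_0. \tag{5.1}
$$

*There are $C$ and $\Lambda_0\ge1$ such that, for $\Lambda_0\le\Lambda\le1/\tau$, all $m\le N$ and all sequences $(u,p)$ in $V_u\times V_p$,*

$$
\mathcal E_m(u,p)\le C\big([L_1(u,p)]_m+[L_2u]_m\big). \tag{5.2}
$$

### 5.1. The problem with coefficients frozen in time

Freeze $b_\star$ and $\nu_\star$ at a time $t\in[0,T]$, keeping their dependence on $x$. Replace the backward shift by a complex number $\zeta$ with $|\zeta|\le1$, and put $z=1-\zeta$. Then $z$ belongs to

$$
\mathbb D=\{z\in\mathbb C:\ |z|^2\le2\operatorname{Re}z\}.
$$

The symbol of $y\mapsto y-\bar y$ is $z^2$, and that of $D_\tau$ is $s=z(2+z)/(2\tau)$. On $\mathbb D$ we have

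$$
\operatorname{Re}s\ge0,\qquad |z|/\tau\le|s|\le2|z|/\tau\le C\sigma. \tag{5.3}
$$

The equations $L_1(u,p)=F$, $L_2u=G$ become

$$
su-\nu_0\nabla\nabla\cdot u+a_\nu\,\mathcal Cu+a_b\nabla p=F, \tag{5.4}
$$

$$
\sigma Qu-\nabla\nabla\cdot u+z^2Q\mathcal Cu=G, \tag{5.5}
$$

where $a_\nu=\nu_\star+(\nu_0-\nu_\star)z^2$ and $a_b=b_\star+(b_0-b_\star)z^2$.

For $0<r<4/3$, the polynomial $r+(1-r)z^2$ has no zero in $\mathbb D$. Indeed, its zeros are purely imaginary and nonzero if $r<1$, and have modulus greater than two if $r>1$. Under (5.1), compactness shows that $|a_\nu|$ and $|a_b|$ are bounded below, uniformly in $x,t,z$.

The first lemma controls the effect of the wall. It is proved in Appendix A.

**Lemma 5.2.** *For every $K>1$ there is $\sigma_K$ with the following property. If $\sigma\ge\sigma_K$, $\varphi\in H^2$ and $\partial_n\varphi=0$, then there is $W\in(H^1)^d$ with $\nabla\cdot W=0$, $W=\nabla\varphi$ on $\partial\Omega$, and*

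$$
3\sigma\|W\|^2+\|\nabla\times W\|^2\le K\big(\sigma\|\nabla\varphi\|^2+\|\Delta\varphi\|^2\big).
$$

The second lemma shows that the single multiplier $2+z$ works for all admissible viscosities at once.

**Lemma 5.3.** *For $z\in\mathbb D\setminus\{0\}$ and $0\le r<4/3$, set*

$$
\gamma(z)=\max\{0,-\operatorname{Re}((2+z)z^2)\},\qquad h_r(z)=\operatorname{Re}\big(r/z+(1-r)z\big).
$$

*Then $2+\operatorname{Re}z>\gamma(z)$ and $9h_r(z)>\gamma(z)$.*

*Proof.* Let $x=\operatorname{Re}z\in(0,2]$. Since $|z|^2\le2x$,

$$
\operatorname{Re}((2+z)z^2)=4x^3+4x^2-(2+3x)|z|^2\ge q:=4x^3-2x^2-4x,
$$

and $h_r(z)\ge l_r:=r/2+(1-r)x$. It therefore suffices to show that $2+x+q$, $l_r$ and $9l_r+q$ are positive. We have $l_0=x>0$, $l_{4/3}=(2-x)/3\ge0$, and

$$
\begin{aligned}
2+x+q&=x(2x-\tfrac32)^2+(4x^2-\tfrac{21}4x+2),\\
9l_0+q&=x(4x^2-2x+5),\\
9l_{4/3}+q&=4x(x-1)^2+(6x^2-11x+6).
\end{aligned}
$$

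The last quadratic in each line has negative discriminant. Since $l_r$ is affine in $r$, the claim follows. ∎

We next treat a system from which the pressure has been removed.

**Lemma 5.4.** *Assume (5.1), and set $\lambda=s/a_\nu$. For small $\tau$, uniformly in $z\in\mathbb D$ and $t$, every $u\in V_u$ satisfying (5.5) and*

$$
P(\lambda Pu)+P\mathcal Cu=F_0 \tag{5.6}
$$

*obeys $|s|\|u\|+\|u\|_2\le C(\|F_0\|+\|G\|)$.*

*Proof.* Write $w=Pu$, $\nabla\varphi=Qu$, $B=\|\nabla\times u\|^2$ and $R=\|F_0\|+\|G\|$. Testing (5.6) with $w=u-Qu$ gives

$$
\int_\Omega\lambda|w|^2+B=(F_0,w)+(\mathcal Cu,Qu). \tag{5.7}
$$

*Case 1: $|z|\le z_0$, with $z_0$ small and independent of $\tau$.* Put $G_0=G-z^2Q\mathcal Cu$. Then (5.5) reads $\sigma\nabla\varphi-\nabla\Delta\varphi=G_0$. Taking squared norms and using $\partial_n\varphi=0$, we obtain

$$
\sigma^2\|Qu\|^2+2\sigma\|\nabla\cdot u\|^2+\|\nabla\nabla\cdot u\|^2=\|G_0\|^2. \tag{5.8}
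$$

For small $z_0$ we have $|\arg a_\nu|\le\pi/8$. If $s\ne0$, multiplication by $e^{-i\arg(s)/2}$ moves $1$ and all values of $\lambda$ into the sector $|\arg|\le3\pi/8$. Hence (5.7) gives

$$
|s|\|w\|^2\le C(\|F_0\|\|w\|+\|u\|_2\|Qu\|).
$$

Multiplying by $|s|\le C\sigma$ and using (5.8), we find

$$
|s|^2\|w\|^2\le C(\|F_0\|^2+\|u\|_2\|G_0\|),
$$

which is also true for $s=0$. By (2.3), (5.6) and (5.8),

$$
|s|\|u\|+\|u\|_2\le C(\|F_0\|+|s|\|w\|+\|G_0\|)\le C(\|F_0\|+\|G_0\|)+\tfrac12\|u\|_2.
$$

Finally $\|G_0\|\le\|G\|+Cz_0^2\|u\|_2$. We fix $z_0$ so small that the last term can be absorbed.

*Case 2: $|z|\ge z_0$.* Now $\sigma/C\le|\lambda|\le C\sigma$. Set

$$
A=\frac{\|\lambda w\|^2}{3\sigma},\qquad E=\sigma\|\nabla\varphi\|^2+\|\Delta\varphi\|^2,\qquad Z=\frac E{|z|^4},\qquad r(x)=\frac{\nu_\star(x,t)}{\nu_0}.
$$

By Lemma 5.3 and compactness, there are $K>1$ and $\epsilon_0>0$, independent of $x,t,z$, such that

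$$
\min\{2+\operatorname{Re}z,\ 9h_{r(x)}(z)\}\ge K^2\gamma(z)+\epsilon_0. \tag{5.9}
$$

Testing (5.5) with $Qu$ gives

$$
E+z^2(\mathcal Cu,Qu)=(G,Qu). \tag{5.10}
$$

Take $\tau$ so small that $\sigma\ge\sigma_K$, and let $W$ be given by Lemma 5.2. Then $\nabla\varphi-W\in(H_0^1)^d$ and $PW=W$. Therefore, by (5.6),

$$
(\mathcal Cu,Qu)=(\mathcal Cu,\nabla\varphi-W)+(P\mathcal Cu,W)
=-(\nabla\times u,\nabla\times W)+(F_0-\lambda w,W).
$$

The Cauchy–Schwarz inequality bounds its modulus by

$$
\big((A+B)^{1/2}+(3\sigma)^{-1/2}\|F_0\|\big)(KE)^{1/2}.
$$

Insert this in (5.10) and use $\|Qu\|\le(E/\sigma)^{1/2}$. This gives $Z^{1/2}\le K^{1/2}(A+B)^{1/2}+C\sigma^{-1/2}R$, and so

$$
Z\le K^2(A+B)+CR^2/\sigma. \tag{5.11}
$$

Next, eliminate $(\mathcal Cu,Qu)$ between (5.7) and (5.10), and take complex conjugates:

$$
\int_\Omega\lambda^{-1}|\lambda w|^2+B+z^2Z=\overline{(F_0,w)+z^{-2}(G,Qu)}.
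$$

The definitions of $s$, $\sigma$ and $a_\nu$ give

$$
(2+z)\lambda^{-1}=\frac9{3\sigma}\Big(\frac{r(x)}z+(1-r(x))z\Big).
$$

We multiply the conjugated identity by $2+z$ and take real parts. By (5.9),

$$
(K^2\gamma(z)+\epsilon_0)(A+B)-\gamma(z)Z\le CR\|u\|.
$$

Together with (5.11), this yields $A+B+Z\le C(R\|u\|+R^2/\sigma)$. Since $\sigma\|u\|^2\le C(A+Z)$, we conclude that $\sigma\|u\|\le CR$.

It remains to bound second derivatives. Adding $z$ times (5.6) to $z^{-1}$ times (5.5) gives

$$
z\,\mathcal Cu-z^{-1}\nabla\nabla\cdot u=z(F_0-P(\lambda w))+z^{-1}(G-\sigma Qu).
$$

The right-hand side has norm at most $CR$. As $\operatorname{Re}z\ge z_0^2/2$ and $\operatorname{Re}z^{-1}\ge1/2$, estimate (2.4) completes the proof. ∎

**Lemma 5.5.** *Assume (5.1). For small $\tau$, uniformly in $z\in\mathbb D$ and $t$, every solution $(u,p)\in V_u\times V_p$ of (5.4)–(5.5) satisfies*

$$
|s|\|u\|+\|u\|_2+\|\nabla p\|\le C(\|F\|+\|G\|+\|u\|). \tag{5.12}
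$$

*Proof.* Let $Qu=\nabla\varphi$ with $\varphi\in V_p$. Equation (5.5) and the projection of (5.4) onto gradients give

$$
\begin{aligned}
\nabla(\sigma\varphi)&=G+\nabla\nabla\cdot u-z^2Q\mathcal Cu,\\
Q(a_b\nabla p)&=QF-\tfrac13\nu_0z(2+z)\nabla(\sigma\varphi)+\nu_0\nabla\nabla\cdot u-Q(a_\nu\mathcal Cu).
\end{aligned}
$$

For fixed $(z,t)$, the values of $a_b$ fill a line segment whose distance from zero is bounded below. After a rotation in $\mathbb C$, the form $(a_b\nabla\,\cdot\,,\nabla\,\cdot\,)$ is therefore uniformly coercive on $V_p$. By the Lax–Milgram lemma,

$$
(p,\sigma\varphi)=\mathcal T_1(F,G)+\mathcal T_2u.
$$

Here $\mathcal T_1$ and $\mathcal T_2$ are bounded operators into $V_p\times V_p$, defined on $(L^2)^d\times\nabla H^1$ and on $V_u$, respectively. They do not depend on $\tau$, and they are norm-continuous in $(z,t)$. In particular,

$$
\|\nabla p\|\le C(\|F\|+\|G\|+\|u\|_2). \tag{5.13}
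$$

As a map into $L^2\times L^2$, the operator $\mathcal T_2$ is compact. Apply (2.5) at the points of a sufficiently fine finite net in $\mathbb D\times[0,T]$. We obtain, uniformly in $(z,t)$,

$$
\|p\|+\sigma\|\varphi\|+\|\nabla\cdot u\|\le\epsilon\|u\|_2+C_\epsilon(\|F\|+\|G\|+\|u\|). \tag{5.14}
$$

Now divide (5.4) by $a_\nu$ and apply $P$. For Lipschitz $g$ and $\psi\in H^1$ we have $P(g\nabla\psi)=-P(\psi\nabla g)$. Hence (5.6) holds with

$$
F_0=P\Big(\frac F{a_\nu}+(s\varphi-\nu_0\nabla\cdot u)\nabla\frac1{a_\nu}+p\,\nabla\frac{a_b}{a_\nu}\Big).
$$

Combine Lemma 5.4 with (5.14), absorb the term $C\epsilon\|u\|_2$, and use (5.13). ∎

### 5.2. Proof of Theorem 5.1

Suppose first that the coefficients are frozen in time. Let

$$
\mathcal L(\zeta):V_u\times V_p\to(L^2)^d\times\nabla H^1
$$

be the operator in (5.4)–(5.5). It is a polynomial in $\zeta$. It is invertible at $\zeta=0$, where the system reduces to $b_0\nabla p=QF-\nu_0G$ followed by a Dirichlet problem for $u$.

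For $|\zeta|\le e^{-\Lambda\tau}$ we have $|s|\ge|z|/\tau\ge\Lambda/2$. If $\Lambda_0$ is large, then $\tau\le1/\Lambda_0$ is small and the last term in (5.12) can be absorbed:

$$
(|s|+\Lambda)\|u\|+\|u\|_2+\|\nabla p\|\le C(\|F\|+\|G\|).
$$

By the method of continuity, $\mathcal L(\zeta)$ is invertible on this closed disk, and its inverse is holomorphic near the disk.

Apply the inverse to $\sum_{n\le m}(L_1(u,p)^n,(L_2u)^n)\zeta^n$. Because $\mathcal L(0)$ is invertible, the Taylor coefficients of the result equal $(u^n,p^n)$ for $n\le m$. Parseval's identity on $|\zeta|=e^{-\Lambda\tau}$ gives (5.2), uniformly in the freezing time.

For time-dependent coefficients, take a finite smooth partition of unity $\{\chi_i\}$ on $[0,T]$, with $\chi_i$ supported within distance $\ell$ of a point $t_i\in[0,T]$. We apply the estimate frozen at $t_i$ to the sequence $\chi_i(t^n)(u^n,p^n)$.

Freezing changes the coefficients by at most $C(\ell+\tau)$ wherever they multiply a nonzero term. The commutator of $\chi_i$ with $D_\tau$ is bounded by $C_\ell$, and its commutator with the extrapolation by $C_\ell\tau$. The term $\sigma Qu^n$ involves only one level and commutes with $\chi_i$. Consequently,

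$$
\begin{aligned}
\mathcal E_m(\chi_iu,\chi_ip)\le{}&C\big([L_1(u,p)]_m+[L_2u]_m\big)+C(\ell+\tau)\,\mathcal E_m(\chi_iu,\chi_ip)\\
&+C_\ell\big([u]_m+\tau\,\mathcal E_m(u,p)\big).
\end{aligned}
$$

Fix $\ell$ small and absorb the second term. The last term is at most $2C_\ell\Lambda^{-1}\mathcal E_m(u,p)$. After summation over $i$, it too is absorbed if $\Lambda_0$ is large. ∎

The phase-field operator is simpler.

**Lemma 5.6.** *For $1\le\Lambda\le1/\tau$ and all sequences $c$ in $V_c$, we have $\mathcal E_m(c)\le C[L_0c]_m$.*

*Proof.* On a Neumann eigenfunction of $-\Delta$ with eigenvalue $\theta\ge0$, the symbol of $L_0$ is $\Sigma=s+\kappa\theta^2+Sz^2\theta$. Let $|\zeta|\le e^{-\Lambda\tau}$. Since $\operatorname{Re}z>0$, we have $\operatorname{Re}(\Sigma/z)\ge1/\tau$. Thus $|\Sigma|\ge|z|/\tau\ge\frac12\max\{|s|,\Lambda\}$. Moreover,

$$
\kappa\theta^2\le3|\Sigma|+\frac\kappa2\theta^2+\frac{S^2|z|^4}{2\kappa},\qquad S^2|z|^4\le8S_0^2\frac{|z|}\tau\le8S_0^2|\Sigma|.
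$$

Hence $|s|+\Lambda+\theta^2\le C|\Sigma|$. Parseval's identity and the bound $\|c\|_4\le C(\|c\|+\|\Delta^2c\|)$ on $V_c$ give the result. ∎

### 5.3. Necessity of the conditions

For $k\ge2$, the *standard scheme of order $k$* uses the BDF$k$ quotient and the extrapolation for which $y\mapsto y-\bar y$ has symbol $z^k$. Define $L_1,L_2$ accordingly, with the leading BDF$k$ coefficient in place of $3/2$ in $\sigma$. We call the scheme *stable* if, for all small $\tau$, all $m\le N$ and all sequences,

$$
\sum_{n\le m}\big(\|u^n\|_2^2+\|\nabla p^n\|^2\big)\le C\sum_{n\le m}\big(\|L_1(u,p)^n\|^2+\|(L_2u)^n\|^2\big). \tag{5.15}
$$

**Theorem 5.7.** *The scheme of order two is stable if and only if (5.1) holds. If $k\ge3$ and $\max b_\star/\min b_\star\ge16/7$, then no choice of $\rho_0$ and $\nu_0$ makes the standard scheme of order $k$ stable.*

*Proof.* Theorem 5.1 with $\Lambda=\Lambda_0$ gives sufficiency.

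Conversely, assume (5.15). Let $r$ be the value of $b_\star/b_0$ or of $\nu_\star/\nu_0$ at a point $(x_0,t_0)$. Let $y^n$ be the Taylor coefficients of

$$
\frac1{r+(1-r)(1-\zeta)^k}.
$$

Then $y^n-\bar y^n+r\bar y^n$ equals $1$ for $n=0$ and vanishes otherwise. Fix an integer $J$. As $\tau\to0$, choose $n_0\le N-J$ with $t^{n_0}\to t_0$, and choose balls in $\Omega$ of radius $\tau$ that tend to $x_0$.

In the case of $b_\star$, take $u=0$ and $p^n=y^{n-n_0}\psi$, where $\psi\in V_p$ is supported in the ball and $\|\nabla\psi\|=1$.

In the case of $\nu_\star$, take $p=0$ and $u^n=y^{n-n_0}v$, where $v$ is smooth, divergence-free and compactly supported in the ball, with $\|\Delta v\|=1$. Then $Qv=Q\mathcal Cv=0$ and $\|v\|\le C\tau^2$, so $D_\tau u^n\to0$.

In both cases $L_2u=0$, and the sum on the right of (5.15) with $m=n_0+J$ tends to $1$. Hence $\sum_{n\le J}|y^n|^2$ is bounded independently of $J$. A rational function with square-summable Taylor coefficients has no pole in the closed unit disk. Thus $r+(1-r)z^k$ has no zero in $\mathbb D$.

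If $r\ge2^k/(2^k-1)$, then $z=(r/(r-1))^{1/k}\in(1,2]$ is such a zero. For $k=2$ this proves (5.1). If $k\ge3$ and $r\le1/2$, then $z=(r/(1-r))^{1/k}e^{i\pi/k}$ is a zero, and it lies in $\mathbb D$ because $|z|\le1\le2\cos(\pi/k)$. For $k\ge3$, stability therefore forces $1/2<b_\star/b_0<8/7$ everywhere. ∎

## 6. Error analysis

Let $(c,u,p)$ solve (2.1), with $c(\overline\Omega\times[0,T])\subset I$ and

$$
(c,u,p)\in H^2(0,T;V),\qquad c,u\in H^3(0,T;L^2). \tag{6.1}
$$

Write $e_c^n=c^n-c(t^n)$, and define $e_u^n,e_p^n$ in the same way. We assume that the starting values lie in $V$ and satisfy

$$
\nabla\cdot u^j=0,\qquad \|(e_c^j,e_u^j,e_p^j)\|_V\le C_0\tau^2,\qquad j=0,1. \tag{6.2}
$$

**Theorem 6.1.** *Assume (6.1), (6.2) and*

$$
\rho_0<\frac43\min_{\overline\Omega\times[0,T]}\rho(c),\qquad
\nu_0>\frac34\max_{\overline\Omega\times[0,T]}\frac{\eta(c)}{\rho(c)}. \tag{6.3}
$$

*There are $\tau_0>0$ and $C_{\rm err}$, independent of $\tau$ and $S$, such that for $\tau\le\tau_0$ the scheme (3.1)–(3.3) has a unique solution up to time $T$, and*

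$$
\max_{n\le N}\big(\|e_c^n\|_2+\|e_u^n\|_1\big)
+\Big(\tau\sum_{n=0}^N\big(\|e_c^n\|_4^2+\|e_u^n\|_2^2+\|e_p^n\|_1^2\big)\Big)^{1/2}
\le C_{\rm err}(1+S)\tau^2. \tag{6.4}
$$

**Remark 6.2.** For affine mixture laws and $|c|\le1$, condition (6.3) holds with $\rho_0=\min_i\rho_i$ and $\nu_0=\max_i\eta_i/\rho_i$, whatever the two fluids. The constants $\tau_0$ and $C_{\rm err}$ depend on the exact solution and the material laws.

Every fixed $S\ge0$ gives order two. The choice $S=(6\kappa/\tau)^{1/2}$, which factors (3.1) into two real Helmholtz problems, gives order $3/2$. This is the size of the consistency error of the $S$-term.

**Remark 6.3.** The nonlinear scheme itself can diverge beyond the density threshold. Take a fluid at rest with constant $c$ and $f=0$, and let $r=\rho_0/\rho(c)>4/3$. Start from exact values, except for $p^1=\tau^2\psi$ with $0\ne\psi\in V_p$. Then $c^n=c$, $u^n=0$ and $p^n=(1-r)(2p^{n-1}-p^{n-2})$. This recurrence has a root below $-1$, so $\|p^N\|$ grows exponentially in $1/\tau$.

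**Proof outline.** We compare the numerical solution with a slightly corrected exact solution. Let $(\xi_c,\xi_u,\xi_p)$ be the difference, and set $\mathcal E_m=\mathcal E_m(\xi_c)+\mathcal E_m(\xi_u,\xi_p)$. The induction hypothesis is that the scheme is defined up to level $m-1$ and

$$
\mathcal E_{m-1}\le\tau. \tag{6.5}
$$

The argument has three steps.

(i) The hypothesis gives an $L^\infty$ bound for $c^m$, so that the next flow step is defined (Lemma 6.6).

(ii) The linear estimates give $\mathcal E_m\le C(1+S)\tau^2$.

(iii) This implies (6.5) at the next level and, in the end, (6.4).

### 6.1. Comparison sequence and consistency

Take $b_\star=b(c)$ and $\nu_\star=\nu(c)$. These functions are $C^1$ by (6.1), and (6.3) is exactly (5.1). For $y\in\{c,u,p\}$, define

$$
y_\circ^n=y(t^n)+\tfrac12(3e_y^1-e_y^0)+\tfrac32(e_y^0-e_y^1)3^{-n},\qquad \xi_y^n=y^n-y_\circ^n.
$$

The correction is $O(\tau^2)$ in $V$ and is annihilated by $D_\tau$ for $n\ge2$. Moreover, $\nabla\cdot u_\circ^n=0$ and $\xi_y^0=\xi_y^1=0$.

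Let $\mathcal B$ be the set of triples within distance $\delta$ in $V$ of the exact trajectory. Since $H^4\subset C(\overline\Omega)$, we can fix $\delta>0$ so that their first components take values in one compact subinterval of $I$.

**Lemma 6.4.** *For any two triples $(c_i,u_i,p_i)\in\mathcal B$,*

$$
\begin{aligned}
&\|\mathcal M(c_1,u_1)-\mathcal M(c_2,u_2)\|+\|\mathcal N(c_1,u_1)-\mathcal N(c_2,u_2)\|\\
&\quad+\|b(c_1)-b(c_2)\|_{L^\infty}+\|\nu(c_1)-\nu(c_2)\|_{L^\infty}
\le C\big(\|c_1-c_2\|_{W^{3,4}}+\|u_1-u_2\|_{W^{1,4}}\big).
\end{aligned}
$$

*Proof.* Since $d\le3$, we have $H^1\subset L^4$ and $W^{1,4}\subset L^\infty$. The norms of $W^{3,4}\times W^{1,4}$ are thus bounded on $\mathcal B$. They control $c,\nabla c,\nabla^2c,u$ in $L^\infty$ and $\nabla^3c,\nabla u$ in $L^4$. Each term of $\mathcal M$ and $\mathcal N$ is a smooth function of $c$ times a product of these factors, at most two of which are of the second kind. We subtract one factor at a time and apply Hölder's inequality. The bounds for $b$ and $\nu$ follow from the mean value theorem. ∎

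Define residuals, equal to zero for $n\le1$, by

$$
\begin{aligned}
r_0^n&=(L_0c_\circ)^n-\mathcal M(\bar c_\circ^n,\bar u_\circ^n),\\
r_1^n&=L_1(u_\circ,p_\circ)^n-\mathcal N(c_\circ^n,\bar u_\circ^n)-f(t^n),\\
r_2^n&=(L_2u_\circ)^n.
\end{aligned}
$$

**Lemma 6.5.** *For small $\tau$, we have $[r_0]_N+[r_1]_N+[r_2]_N\le C(1+S)\tau^2$.*

*Proof.* Taylor's formula with integral remainder, (6.1) and (6.2) give

$$
\tau\sum_{n=2}^N\|D_\tau y_\circ^n-\partial_ty(t^n)\|^2\le C\tau^4,\qquad y\in\{c,u\},
$$

and

$$
\tau\sum_{n=2}^N\big(\|y_\circ^n-y(t^n)\|_{V_y}^2+\|\bar y_\circ^n-y(t^n)\|_{V_y}^2\big)\le C\tau^4,\qquad y\in\{c,u,p\}.
$$

In particular, all comparison triples lie in $\mathcal B$ for small $\tau$. Subtracting (2.2) and using Lemma 6.4 bounds $r_0$ and $r_1$. Since $u_\circ^n\in V_u$ is divergence-free, $Qu_\circ^n=0$. Hence $r_2^n=Q\mathcal C(u_\circ^n-\bar u_\circ^n)$, which obeys the same bound. ∎

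By (3.1) and (3.4), the errors satisfy, for $n\ge2$,

$$
(L_0\xi_c)^n=\mathcal M(\bar c^n,\bar u^n)-\mathcal M(\bar c_\circ^n,\bar u_\circ^n)-r_0^n, \tag{6.6}
$$

$$
\begin{aligned}
L_1(\xi_u,\xi_p)^n={}&\mathcal N(c^n,\bar u^n)-\mathcal N(c_\circ^n,\bar u_\circ^n)-r_1^n\\
&+(\nu_\star^n-\nu(c^n))\,\mathcal C\bar u^n+(b_\star^n-b(c^n))\nabla\bar p^n,\\
(L_2\xi_u)^n={}&-r_2^n.
\end{aligned}\tag{6.7}
$$

The left-hand sides vanish for $n=0,1$.

### 6.2. The $L^\infty$ bound (Step (i))

**Lemma 6.6.** *For each $\Lambda\ge\Lambda_0$ there is $\tau_0>0$, independent of $m$, with the following property. If $\tau\le\tau_0$ and (6.5) holds, then step $m$ is uniquely solvable. Moreover, for $2\le n\le m$, both $(\bar c^n,\bar u^n,\bar p^n)$ and $(c^n,\bar u^n,\bar p^n)$ belong to $\mathcal B$.*

*Proof.* Each term of a sum of squares is bounded by the whole sum. Thus (6.5) gives

$$
\|(\xi_c^n,\xi_u^n,\xi_p^n)\|_V\le Ce^{\Lambda T}\tau^{1/2},\qquad n\le m-1.
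$$

For $n\le m$, the triple $(\bar c^n,\bar u^n,\bar p^n)$ is therefore within $Ce^{\Lambda T}\tau^{1/2}$ of the exact solution at $t^n$. For small $\tau$ it lies in $\mathcal B$, and Lemma 4.1 defines $c^m$.

The right-hand side of (6.6) involves only earlier numerical levels. Lemmas 5.6, 6.4 and 6.5 give

$$
\mathcal E_m(\xi_c)\le C\mathcal E_{m-1}+C(1+S)\tau^2\le C\tau.
$$

It follows that

$$
\|e_c^n\|_{L^\infty}\le C\|e_c^n\|_4\le Ce^{\Lambda T}\tau^{1/2},\qquad n\le m.
$$

For small $\tau$, the second triple also lies in $\mathcal B$. In particular $c^m$ takes values in $I$, and Lemma 4.1 defines $u^m$ and $p^m$. ∎

### 6.3. Proof of Theorem 6.1 (Steps (ii) and (iii))

Hypothesis (6.5) holds for $m=2$, since $\mathcal E_1=0$. Assume it for some $m\le N$.

By Lemma 6.6, $\|\mathcal C\bar u^n\|+\|\nabla\bar p^n\|\le C$ for $2\le n\le m$, and Lemma 6.4 applies to every difference in (6.6)–(6.7). Theorem 5.1 and Lemmas 5.6 and 6.5 yield

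$$
\mathcal E_m\le C\big([\xi_c]_{m,W^{3,4}}+[\xi_u]_{m,W^{1,4}}\big)+C(1+S)\tau^2.
$$

The embeddings $H^4\subset W^{3,4}$ and $H^2\subset W^{1,4}$ are compact. By (2.5),

$$
\mathcal E_m\le\Big(\frac14+\frac{C_1}\Lambda\Big)\mathcal E_m+C(1+S)\tau^2.
$$

The constant $C_1$ is determined by $\mathcal B$ and the linear estimates, and does not depend on $\Lambda$ or $m$. We fix $\Lambda=\max\{\Lambda_0,4C_1\}$, and only then choose $\tau_0$. This gives

$$
\mathcal E_m\le C(1+S)\tau^2\le C\tau^{3/2}. \tag{6.8}
$$

For small $\tau_0$ the last quantity is at most $\tau$, which closes the induction.

Removing the weight in (6.8) bounds the sum in (6.4). For the maximum, put $\delta_\tau y^n=(y^n-y^{n-1})/\tau$. The identity $D_\tau y^n=\frac32\delta_\tau y^n-\frac12\delta_\tau y^{n-1}$ implies

$$
[\delta_\tau y]_m\le[D_\tau y]_m. \tag{6.9}
$$

Integration by parts gives

$$
\|\nabla\xi_u^m\|^2\le-2\tau\sum_{n\le m}(\delta_\tau\xi_u^n,\Delta\xi_u^n),\qquad
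\|\xi_c^m\|^2+\|\Delta\xi_c^m\|^2\le2\tau\sum_{n\le m}(\delta_\tau\xi_c^n,\xi_c^n+\Delta^2\xi_c^n).
$$

Both right-hand sides are at most $Ce^{2\Lambda T}\mathcal E_m^2$. Since $e_y^n-\xi_y^n=O(\tau^2)$ in $V_y$, estimate (6.4) follows. ∎

### 6.4. Transported density

Consider now the classical variable-density equations, with density $c>0$ and constant viscosity $\eta$:

$$
\partial_tc+u\cdot\nabla c=0,\qquad c(\partial_tu+u\cdot\nabla u)-\eta\Delta u+\nabla p=cf,\qquad\nabla\cdot u=0,
$$

with $u=0$ on $\partial\Omega$. We keep (3.2)–(3.3), with $\rho(c)=c$ and $\mathcal N=-u\cdot\nabla u$. We replace (3.1) by the midpoint method of characteristics:

$$
c^n=c^{n-1}\circ X^n,\qquad X^n(x)=\Pi\Big(x-\tau v^n\big(\Pi(x-\tfrac\tau2v^n(x))\big)\Big),\qquad v^n=\tfrac32u^{n-1}-\tfrac12u^{n-2}.
$$

Here $\Pi$ is the nearest-point map onto $\overline\Omega$, which is defined and continuous near $\overline\Omega$.

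**Theorem 6.7.** *Let $c\in C^1(\overline\Omega\times[0,T])$ and $u\in C^2(\overline\Omega\times[0,T])^d$. Assume (6.3) and the conditions on $u,p$ in (6.1)–(6.2). Let $c^1$ be continuous, with $\|e_c^1\|_{L^\infty}\le C_0\tau^2$. Then, for small $\tau$, the scheme is well defined and*

$$
\max_{1\le n\le N}\big(\|e_c^n\|_{L^\infty}+\|e_u^n\|_1\big)+\Big(\tau\sum_{n=0}^N\big(\|e_u^n\|_2^2+\|e_p^n\|_1^2\big)\Big)^{1/2}\le C_{\rm err}\tau^2.
$$

*Proof.* Use (6.5) with $\mathcal E_m=\mathcal E_m(\xi_u,\xi_p)$. For small $\tau$ and $n\le m$, it bounds $v^n$ in $L^\infty$, $\bar u^n$ in $H^2$ and $\bar p^n$ in $H^1$, as in Lemma 6.6. Hence $c^n$ is defined and continuous. Its range lies in that of $c^1$, so the flow step is defined too.

We have

$$
\|v^n-u(t^n-\tau/2)\|_{L^\infty}\le C\epsilon_n,\qquad\epsilon_n=\tau^2+\|\xi_u^{n-1}\|_{L^\infty}+\|\xi_u^{n-2}\|_{L^\infty}.
$$

Exact characteristics stay in $\overline\Omega$, and $|\Pi y-x|\le2|y-x|$ for $x\in\overline\Omega$. The midpoint rule has local error $O(\tau^3)$ and the exact velocity is Lipschitz. Therefore $X^n(x)$ is within $C\tau\epsilon_n$ of the foot of the exact characteristic, and

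$$
\|e_c^n\|_{L^\infty}\le\|e_c^{n-1}\|_{L^\infty}+C\tau\epsilon_n.
$$

With $e_c^0:=0$, summation gives $[e_c]_{m,L^\infty}\le C\tau^2+C[\xi_u]_{m,L^\infty}$. Theorem 5.1 applied to (6.7) then yields $\mathcal E_m\le C[\xi_u]_{m,W^{1,4}}+C\tau^2$. We conclude as in Section 6.3. The recursion for $e_c^n$ gives the bound on the density. ∎

### 6.5. Improved order

The obstruction in Theorem 5.7 disappears if more past levels are used. Trading error constants for stability is a known principle for multistep methods [9, 20]. Here we choose formulas that remain close to the second-order ones.

Fix $k\ge3$ and $J\ge1$. Regard $\zeta$ as the backward shift, put $z=1-\zeta$, and set

$$
\omega=1-\frac{\zeta+\dots+\zeta^J}J,\qquad d_k=\sum_{j=1}^k\frac{z^j}j.
$$

In (3.1)–(3.3), take $S=0$ and use

$$
y-\bar y=z^2\omega^{k-2}y,\qquad \tau D_\tau y=\big(d_2+(1-\omega^{k-2})(d_k-d_2)\big)y. \tag{6.10}
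$$

The quotient in (3.2) now means $D_\tau u^n$ with $u^n$ replaced by $\tilde u^n$. Since $\omega=1$ at $\zeta=0$, the extrapolation is explicit and the operators to be inverted are unchanged.

**Theorem 6.8.** *Assume (6.3), $(c,u,p)\in H^k(0,T;V)$ and $c,u\in H^{k+1}(0,T;L^2)$. There is $J_0$, independent of $\tau$, with the following property. For each fixed $J\ge J_0$ and all small $\tau$, the scheme (6.10), started from exact values at the levels $n<k+(k-2)J$, satisfies (6.4) with right-hand side $C_J\tau^k$.*

*Proof.* The polynomial $\omega$ is divisible by $z$. Thus $z^2\omega^{k-2}$ is divisible by $z^k$, and the symbol of $\tau D_\tau$ differs from the BDF$k$ symbol $d_k$ by a multiple of $z^{k+1}$. With $y_\circ^n=y(t^n)$, and residuals set to zero at the starting levels, the bound in Lemma 6.5 becomes $C_J\tau^k$.

Measure a polynomial in $\zeta$ by the sum of the moduli of its coefficients. This norm is submultiplicative and bounds the action of the polynomial in $[\,\cdot\,]_{m,X}$. The norm of $\omega$ is $2$, and that of

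$$
z(1-\omega)=\zeta(1-\zeta^J)/J
$$

is $2/J$. Hence $z(1-\omega^{k-2})$ has norm at most $2^{k-1}/J$.

It follows that the new extrapolation differs from the old one by a polynomial of norm at most $C_k/J$. The new difference quotient differs from the old one by such a polynomial applied to $\delta_\tau y$. By (6.9), the changes in $L_0,L_1,L_2$ are bounded by $(C_k/J)\mathcal E_m$, where $\mathcal E_m$ keeps its original definition.

For large $J$ these changes are absorbed in Theorem 5.1 and Lemma 5.6, so both estimates hold for the new operators. The induction of Sections 6.2 and 6.3 uses only these estimates, the residual bound, Lemma 6.4, and the fact that $\bar y^n$ is a fixed combination of earlier levels. It now gives the error $C_J\tau^k$. ∎

## 7. Conclusion

The second-order Dong–Shen splitting converges for every density and viscosity ratio, and its stability region is exactly (6.3). Standard extrapolation of higher order is unstable for density ratios of $16/7$ or more, while longer formulas attain any order with the same implicit operators. The induction controls the computed order parameter in the maximum norm, so the constitutive laws need no truncation. We have not treated spatial discretization, domains with corners, or the dependence of the constants on the interface width.

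## Appendix A. Proof of Lemma 5.2

We may assume that $\sigma\ge1$ and that $\varphi$ is real with zero mean. Put $E=\sigma\|\nabla\varphi\|^2+\|\Delta\varphi\|^2$. Neumann regularity gives $\|\varphi\|_2^2\le CE$.

*Reduction to one variable.* Let $\Gamma=\partial\Omega$. For small $\epsilon$, identify a collar of $\Gamma$ with $\Gamma\times[0,\epsilon)$, where the second coordinate $y$ is the distance to $\Gamma$. The Euclidean metric and the product metric differ by a smooth tensor of size $O(y)$. Below, $C$ is independent of $\epsilon$ and $\sigma$.

Let $\{e_j\}$ be an orthonormal basis of $L^2(\Gamma)$ with $-\Delta_\Gamma e_j=k_j^2e_j$. Write $\varphi=\sum_j\varphi_j(y)e_j$, so that $\varphi_j'(0)=0$. Define

$$
\mathcal I_{k,\sigma}(g)=\int_0^\infty\Big(\sigma(g'^2+k^2g^2)+(g''-k^2g)^2\Big)\,dy.
$$

Let $E_j$ be the same integral over $(0,\epsilon)$, with $k=k_j$ and $g=\varphi_j$. Applied to $\varphi$, the Laplacians of the two metrics differ pointwise by at most $C(y|\nabla^2\varphi|+|\nabla\varphi|)$. Therefore

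$$
\sum_jE_j\le(1+C\epsilon+C\sigma^{-1/2})E. \tag{A.1}
$$

Choose a smooth function $\chi(y)$ with $0\le\chi\le1$, equal to $1$ near zero and supported in $[0,\epsilon)$. For $k>0$, the product rule and the triangle inequality show that $\mathcal I_{k,\sigma}(\chi g)$ is at most $\Theta^2$ times the corresponding integral of $g$ over $(0,\epsilon)$, where

$$
\Theta=1+C_\epsilon(k^{-1}+\sigma^{-1/2}).
$$

The same bound holds for $\mathcal I_{k,3\sigma}$.

*Trace and extension of one mode.* Let $k=k_j>0$, $\alpha=(k^2+\sigma)^{1/2}$ and $\beta=(k^2+3\sigma)^{1/2}$. The even extension of $\chi\varphi_j$ belongs to $H^2(\mathbb R)$. Fourier inversion and the Cauchy–Schwarz inequality give

$$
\varphi_j(0)^2\le\frac{\mathcal I_{k,\sigma}(\chi\varphi_j)}\pi\int_{\mathbb R}\frac{d\xi}{(k^2+\xi^2)(\alpha^2+\xi^2)}
\le\frac{\Theta^2E_j}{k\alpha(\alpha+k)}.
$$

The profile $g_j=(e^{-ky}-e^{-\beta y})/(\beta-k)$ satisfies $g_j(0)=0$ and $g_j'(0)=1$. Direct integration gives

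$$
\int_0^\infty(g_j'^2+k^2g_j^2)=\frac1{2\beta},\qquad\int_0^\infty(g_j''-k^2g_j)^2=\frac{(\beta+k)^2}{2\beta}.
$$

Thus $\mathcal I_{k,3\sigma}(g_j)=\beta+k$. With $\psi_j=\varphi_j(0)\chi g_j$, we obtain

$$
k^2\mathcal I_{k,3\sigma}(\psi_j)\le\Theta^4\,\frac{k(\beta+k)}{\alpha(\alpha+k)}\,E_j. \tag{A.2}
$$

The fraction is at most one, because

$$
\alpha(\alpha+k)-k(\beta+k)=\sigma\Big(1-\frac{2k}{\alpha+\beta}\Big)\ge0.
$$

It is also at most $\sqrt3\,k\sigma^{-1/2}$, because $\beta\le\sqrt3\,\alpha$.

Let $\sigma\to\infty$ with $\epsilon$ fixed. For $k\ge\sigma^{1/4}$, the factor $\Theta$ tends uniformly to one. For the remaining positive $k_j$, the factor $\Theta$ is bounded and the fraction tends uniformly to zero. Hence, for large $\sigma$, the coefficient of $E_j$ in (A.2) is at most $1+\epsilon$ for all $j$ with $k_j>0$.

*Construction of the field.* On the collar, set

$$
W_0=\sum_{k_j>0}\big(\psi_j'\,\nabla_\Gamma e_j+k_j^2\psi_je_j\,\partial_y\big).
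$$

This field is divergence-free for the product metric and vanishes near $y=\epsilon$. On $\Gamma$ it equals $\nabla_\Gamma\varphi=\nabla\varphi$. Its curl in the product metric is represented by the two-form

$$
dW_0^\flat=\sum_{k_j>0}(\psi_j''-k_j^2\psi_j)\,dy\wedge de_j.
$$

By orthogonality, with norms taken in the product metric,

$$
H:=3\sigma\|W_0\|^2+\|dW_0^\flat\|^2=\sum_{k_j>0}k_j^2\,\mathcal I_{k_j,3\sigma}(\psi_j)\le(1+\epsilon)\sum_jE_j. \tag{A.3}
$$

Since $\psi_j(0)=0$, integration by parts gives

$$
\int_0^\infty(\psi_j''-k_j^2\psi_j)^2=\int_0^\infty(\psi_j''^2+2k_j^2\psi_j'^2+k_j^4\psi_j^2).
$$

Together with elliptic regularity on $\Gamma$, this shows that the series converges in $H^1$ and that $\|W_0\|_1^2\le CH$.

Let $\varrho=1+O(y)$ be the density of the Euclidean volume with respect to the product volume. Set $W=W_0/\varrho$ on the collar and $W=0$ elsewhere. Then $W$ has zero Euclidean divergence and the required trace. Its Euclidean one-form is obtained from $W_0^\flat$ by a smooth matrix of the form $\mathrm{Id}+O(y)$. Consequently,

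$$
\|W\|\le(1+C\epsilon)\|W_0\|,\qquad\|\nabla\times W\|\le\|dW_0^\flat\|+C\epsilon\|W_0\|_1+C\|W_0\|.
$$

With (A.1) and (A.3), we arrive at

$$
3\sigma\|W\|^2+\|\nabla\times W\|^2\le(1+C\epsilon+C\sigma^{-1/2})E.
$$

Choosing first $\epsilon$ small and then $\sigma_K$ large proves the lemma. ∎
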